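\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Completing $\epsilon$-Dense Partial Latin Squares by Random Trades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Latin squares, partial latin squares, trades, Daykin--H\"aggkvist conjecture}

\begin{document}

\begin{abstract}
A partial latin square of order $n$ is \textbf{$\epsilon$-dense} if it uses each row, column and symbol at most $\epsilon n$ times. Bartlett proved that such a square with at most $\delta n^2$ filled cells can be completed whenever $\epsilon<\frac1{12}$ and $\delta<\frac{(1-12\epsilon)^2}{10409}$. We give a short proof of this theorem, valid for every $n$, using two ten-cell trades and Markov's inequality.

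The same proof covers the larger range $\epsilon<\frac12$, $\delta\le\frac{(1-2\epsilon)^2}{9800}$, in which the constant $\frac12$ is best possible.
\end{abstract}

\maketitle

\section{Introduction/History}

A partial latin square of order $n$ is an $n\times n$ array in which each cell is blank or holds one of $n$ symbols, with no symbol repeated in a row or column. It is a latin square if it has no blank cells, and it is completable if it is contained in a latin square of order $n$. A few entries can be enough to prevent completion. For instance, no symbol fits in the top left corner of
\[
\begin{array}{|c|c|c|c|}
\hline  &1&2&\phantom{1}\\
\hline 3& & & \\
\hline 4& & & \\
\hline  & & & \\
\hline
\end{array}\,.
\]
The best-known sufficient conditions for completability are these.
\begin{itemize}
\item Every row is either full or blank (Hall \cite{Hall}).
\item The filled cells form an $r\times s$ subarray with $r+s\le n$ (Ryser \cite{Ryser}).
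\item Fewer than $n$ cells are filled (Smetaniuk \cite{Smetaniuk}).
\end{itemize}

Our subject is a condition that allows entries throughout the array. A partial latin square is \textbf{$\epsilon$-dense} if no row, column or symbol is used more than $\epsilon n$ times. Daykin and H\"aggkvist \cite{DH} proposed the following, whose constant cannot be increased (see Wanless \cite{Wanless}).

\begin{conj}
Every $\frac14$-dense partial latin square has a completion.
\end{conj}

Chetwynd and H\"aggkvist \cite{CH} proved this with $10^{-5}$ in place of $\frac14$ for large even $n$, and Gustavsson \cite{Gustavsson} with $10^{-7}$ for all $n$. Bartlett \cite{Bartlett} improved both results, and separated the local density from the total number of entries.

\begin{thm}[Bartlett]\label{bartlett}
Let $\epsilon<\frac1{12}$ and $\delta<\frac{(1-12\epsilon)^2}{10409}$. Then every $\epsilon$-dense partial latin square of order $n$ with at most $\delta n^2$ filled cells has a completion.
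\end{thm}

In his thesis \cite{Thesis}, Bartlett combined his method with random permutations to reach $\epsilon=\delta=\frac1{6000}$ for large $n$. Andr\'en, Casselgren and Markstr\"om \cite{ACM} extended the method to handle forbidden entries.

A second line of work uses the theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}, which reduces the problem for sufficiently large $n$ to one on fractional triangle decompositions. With no condition on $\delta$, it has reached $\epsilon<\frac1{25}$ (Bowditch and Dukes \cite{BD}), $\epsilon=\frac2{25}$ (Yu and Feng \cite{YF}), $\epsilon<\frac15$ (He and Cheng \cite{HC}) and $\epsilon=0.231$ (Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}). The last two results imply Theorem \ref{bartlett} for sufficiently large $n$. However, they rest on a long absorption argument, and do not cover all orders.

We give a short elementary proof for all orders. To describe it, we treat rows, columns and symbols as three disjoint kinds of \textbf{lines}. A \textbf{pair} consists of two lines of different kinds. A \textbf{triple} consists of one line of each kind, and \textbf{covers} the three pairs inside it. We write a triple either as (row, column, symbol), or without brackets with its lines in any order. A partial latin square is then a set of triples covering each pair at most once, and a latin square covers each pair exactly once.

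\begin{defn}
A \textbf{trade} replaces a partial latin square $T$ by a partial latin square $T'$ covering the same pairs; we allow $T$ and $T'$ to overlap. We say that $T$ \textbf{yields} a triple $q$ if some such $T'$ contains $q$.
\end{defn}

A trade on a subset of a latin square produces another latin square, and trades on disjoint subsets can be made simultaneously. The basic example exchanges the two symbols of a $2\times2$ subsquare. We call this \textbf{switching} the subsquare.

\begin{defn}
Let $L$ be a latin square and $q=(x,y,z)$ any triple. The \textbf{neighbors} of $q$ are the triples
\[
(x',y,z),\qquad (x,y',z),\qquad (x,y,z')
\]
of $L$ that cover its three pairs. The \textbf{opposite} of $q$ is the triple $(x',y',z')$.
\end{defn}

If $q\in L$, all of these triples equal $q$. If $q\notin L$, then $q$ shares no line with its opposite. In the latter case, if the opposite belongs to $L$, then it forms a $2\times2$ subsquare with the three neighbors, and switching this subsquare inserts $q$:
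\[
\begin{array}{c|cc} &y&y'\\ \hline x&z'&z\\ x'&z&z'\end{array}
\quad\longmapsto\quad
\begin{array}{c|cc} &y&y'\\ \hline x&z&z'\\ x'&z'&z\end{array}\,.
\]

Like Bartlett, we start from the square of Chetwynd and H\"aggkvist, which has many $2\times2$ subsquares, and insert the prescribed triples one at a time by trades of bounded size. The difficulty is that earlier trades may have destroyed all structure in the lines where the next triple has to go. Bartlett meets it by declaring lines ``overloaded'' past a threshold, and steering a long sequence of choices around such lines. We instead reduce the insertion of one \emph{prescribed} triple to the insertion of seven \emph{random} triples, which are unlikely to meet the damage wherever it lies. This has three consequences.
\begin{itemize}
\item The only quantity to track is the total number of damaged cells. There are no overloaded lines, no threshold to optimize, and no case analysis for exchanging two cells of a row.
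\item The only outside result we use is Ryser's, as stated above. Smetaniuk's theorem is not needed.
\item Density is used just once, to exclude $2\epsilon n$ values from each random choice. The proof therefore works for all $\epsilon<\frac12$ and $\delta\le\frac{(1-2\epsilon)^2}{9800}$ (Theorem~\ref{main}).
\end{itemize}

Several other ingredients are borrowed. Bordering the starting square for odd $n$, and using two switches to prepare a third, both appear in \cite{Bartlett}. Passing from a triple to its opposite is the move of Jacobson and Matthews \cite{JM}, though we never need their improper squares. The trade \eqref{second} below is an instance of the standard construction of trades from triangulations of the sphere \cite{CW}. Reducing a worst-case instance to a few random ones is the idea behind self-correction in computer science \cite{BLR}.

The proof has four steps.
\begin{enumerate}
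\item Construct the starting square.
\item Show that in a lightly damaged copy of it, a random triple can usually be inserted.
\item Deduce that any prescribed triple can be inserted without losing those already in place.
\item Repeat until all prescribed triples are present.
\end{enumerate}

\section{The Proof}

Let $n\ge2$ and $k=\lfloor n/2\rfloor$. Label the lines of each kind by $\mathbb Z_{2k}$, with one extra label $\infty$ if $n$ is odd. Up to relabeling, the square of Chetwynd and H\"aggkvist is
\[
D=\{(x,\ y,\ x+(-1)^xy) : x,y\in\mathbb Z_{2k}\}.
\]
This is a latin square of order $2k$, and each of its triples has even sum. Call a triple $(x,y,z)\in\mathbb Z_{2k}^3$ \textbf{odd} if $x+y+z$ is odd. For an odd triple $q$, let $I(q)$ consist of its three neighbors and its opposite, taken with respect to $D$.

\begin{lem}\label{start}
The square $D$ has the following properties.
\begin{enumerate}
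\item For every odd triple $q$, the set $I(q)$ is a $2\times2$ subsquare of $D$.
\item A given triple of $D$ occupies a given one of the four positions in $I(q)$ for at most $k$ odd triples $q$.
\item Some latin square $L_0$ of order $n$ has $|L_0\setminus D|\le3n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=(x,y,z)$ be odd, with opposite $(x',y',z')$, and put $\sigma=(-1)^x$. As $x'+y+z$ is even, $x$ and $x'$ have different parities. Hence $x+\sigma y'=z=x'-\sigma y$, which rearranges to $x'-\sigma y'=x+\sigma y=z'$. So $(x',y',z')\in D$, proving (1).

For (2), a neighbor fixes two coordinates of $q$ and the parity of the third. The opposite fixes the parity of $x$, and together with $x$ it determines $y$ and $z$.

For (3), take $L_0=D$ if $n$ is even. Otherwise let $e$ be the odd member of $\{k-1,k\}$. The $2k-1$ triples
\[
(2j,\,-j,\,j)\quad(0\le j<k),\qquad (2j+e,\,j,\,j+e)\quad(1\le j<k)
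\]
lie in $D$, and no two share a line. They miss one row $x_0$, one column $y_0$ and one symbol $z_0$ of $D$. Replace each $(x,y,z)$ in this list by $(\infty,y,z)$, $(x,\infty,z)$, $(x,y,\infty)$, and add $(x_0,\infty,\infty)$, $(\infty,y_0,\infty)$, $(\infty,\infty,z_0)$. Every pair is now covered exactly once, and there are $6k\le3n$ new triples.
\end{proof}

In the next two lemmas, $L$ is a latin square of order $n\ge4900$, and neighbors and opposites are taken with respect to $L$. We fix a set $K\subseteq L\cap D$, to be thought of as the undamaged part of $L$, and put $B=|L\setminus K|$.

We will want to insert several triples at once, so each insertion must be able to avoid the others. Call a triple $q$ \textbf{easy} if, for every set $X$ of at most $81$ triples containing no neighbor of $q$, some $T\subseteq K\setminus X$ with $|T|\le10$ yields $q$.

\begin{lem}\label{random}
Let $q$ be a random triple that covers each pair with probability at most $\rho$. Then $q$ fails to be easy with probability at most $14B\rho$.
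\end{lem}

\begin{proof}
The triples of $L\setminus K$ cover $3B$ pairs, so $q$ has a neighbor outside $K$ with probability at most $3B\rho$. If $q\in K$, then $T=\{q\}$ shows that $q$ is easy. Consider the remaining case, in which $q=(x,y,z)\notin L$ and its neighbors $(x',y,z)$, $(x,y',z)$, $(x,y,z')$ all lie in $K$.

There are at least $k-1$ rows $a\ne x$ for which $(a,y,z)$ is odd. For each of them, define the column $b\ne y$ by $(a,b,z')\in D$. Since $a+b\equiv z'\equiv x+y\pmod2$, the triple $(x,b,z)$ is odd too. Put
\[
T_a=\{(x,y,z'),(a,b,z')\}\cup I(a,y,z)\cup I(x,b,z)\subseteq D.
\]
This set is shown on the left below, where $b_1,z_1$ are the remaining lines of $I(a,y,z)$ and $a_2,z_2$ are those of $I(x,b,z)$.
\begin{equation}\label{first}
\begin{array}{c|cccc}
 &y&b&b_1&y'\\ \hline
x&z'&z_2&\cdot&z\\
a&z_1&z'&z&\cdot\\
x'&z&\cdot&z_1&\cdot\\
a_2&\cdot&z&\cdot&z_2
\end{array}
\quad\longmapsto\quad
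\begin{array}{c|cccc}
 &y&b&b_1&y'\\ \hline
x&z&z'&\cdot&z_2\\
a&z'&z&z_1&\cdot\\
x'&z_1&\cdot&z&\cdot\\
a_2&\cdot&z_2&\cdot&z
\end{array}
\end{equation}
The two subsquares share no row: we have $x\ne a,x'$, while $a_2\ne a$ because $z\ne z'$, and $a_2\ne x'$ because $b\ne y$. Neither subsquare uses the symbol $z'$, since $(x,y,z')\in D$. So we can switch both, and then switch the subsquare that has appeared in rows $x,a$ and columns $y,b$. This is the trade \eqref{first}, and it shows that $T_a$ yields $q$.

The set $T_a$ consists of the neighbors of $q$ and seven further triples. For fixed $q$, each of $b,b_1,z_1,a_2,z_2$ is an injective function of $a$. Hence a given triple occupies a given one of these seven positions for at most one $a$.

Let $Z$ count the rows $a$ with $T_a\not\subseteq K$, setting $Z=0$ outside the case under consideration. Fix one of the at most $B$ triples $g\in D\setminus K$.
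\begin{itemize}
\item If $g=(a,b,z')$ for some $a$, then $(x,y)$ is one of the $n$ cells in which $L$ has the symbol of $g$. This has probability at most $n\rho$.
\item If $g$ occupies a given one of the other six positions, then Lemma \ref{start}(2) leaves at most $k$ possibilities for the relevant odd triple, $(a,y,z)$ or $(x,b,z)$. So $q$ covers one of at most $k$ given pairs, which has probability at most $k\rho$.
\end{itemize}
Thus $\mathbb E Z\le B(n+6k)\rho\le4nB\rho$. By Markov's inequality, $Z\ge4n/11$ with probability at most $11B\rho$. When $Z<4n/11$, the number of rows $a$ with $T_a\subseteq K$ exceeds
\[
\frac{n-3}2-\frac{4n}{11}>7\cdot81 .
\]
Each triple of $X$ lies in at most seven of the sets $T_a$, so one of them is contained in $K\setminus X$, and $q$ is easy. The two failure probabilities sum to $14B\rho$.
\end{proof}

We now pass from random triples to prescribed ones. Nothing is assumed about where in $L$ the damage lies.

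\begin{lem}\label{insert}
Let $P$ be an $\epsilon$-dense partial latin square of order $n$ disjoint from $K$, where $\epsilon<\frac12$. Put $h=(1-2\epsilon)n$, and suppose that
\[
98B+6|P|+135n<h^2.
\]
Then every $p\in P\setminus L$ is yielded by some $T\subseteq L\setminus P$ with $|T|\le91$.
\end{lem}

\begin{proof}
Let $p=(r,c,s)$ have opposite $(r',c',s')$, and write
\[
(v_1,\dots,v_6)=(r,c',s,r',c,s'),
\]
with subscripts modulo $6$. Then $p=v_1v_3v_5$, and its neighbors are $v_1v_2v_3$, $v_3v_4v_5$ and $v_5v_6v_1$. None of them lies in $P$, as each shares a pair with $p$.

Let $w_i$ be a line of the kind different from those of $v_i$ and $v_{i+1}$, and put
\[
q_i=v_iw_{i-1}w_i\quad(1\le i\le6),\qquad t_0=w_1w_3w_5.
\]
If the twelve lines $v_i,w_i$ are distinct, the following is a trade.
\begin{equation}\label{second}
\begin{array}{c|cccc}
 &c&c'&w_3&w_6\\ \hline
r&s'&s&\cdot&w_1\\
r'&s&\cdot&w_4&\cdot\\
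w_2&\cdot&w_1&s&\cdot\\
w_5&w_4&\cdot&w_1&s'
\end{array}
\quad\longmapsto\quad
\begin{array}{c|cccc}
 &c&c'&w_3&w_6\\ \hline
r&s&w_1&\cdot&s'\\
r'&w_4&\cdot&s&\cdot\\
w_2&\cdot&s&w_1&\cdot\\
w_5&s'&\cdot&w_4&w_1
\end{array}
\end{equation}
Its left side consists of $q_1,\dots,q_6$, $t_0$ and the neighbors of $p$, and its right side contains $p$. Let $t_i$ be the opposite of $q_i$ for $1\le i\le6$. Our plan is to insert $t_0,\dots,t_6$, obtain each $q_i$ from $t_i$ by a switch, and finish with \eqref{second}.

Choose the $w_i$ independently, each uniformly among the lines of its kind for which the triples of $L$ covering $v_iw_i$ and $v_{i+1}w_i$ are both outside $P$. Since $P$ is $\epsilon$-dense, each $w_i$ has at least $h$ possible values.

Write $\ell\circ m$ for the third line of the triple of $L$ covering the pair $\ell m$. Any two of $\ell$, $m$ and $\ell\circ m$ determine the third. For $1\le i\le6$, the lines of $t_i$ are
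\begin{equation}\label{lines}
v_i\circ w_{i-1},\qquad v_i\circ w_i,\qquad w_{i-1}\circ w_i .
\end{equation}
We ask for three properties.
\begin{enumerate}
\item[(a)] \emph{The triples $t_0,\dots,t_6$ are easy.} Any two of the lines \eqref{lines} determine both $w_{i-1}$ and $w_i$. So $t_i$ covers each pair with probability at most $1/h^2$, and the same is clearly true of $t_0$. By Lemma \ref{random}, (a) fails with probability at most $98B/h^2$.

\item[(b)] \emph{No neighbor of any $q_i$ lies in $P$.} By the choice of the $w_i$, only the neighbor covering $w_{i-1}w_i$ is in question. So (b) fails with probability at most $6|P|/h^2$.

\item[(c)] \emph{The thirty lines $v_i$, $w_i$ and \eqref{lines}, for $1\le i\le6$, are distinct.} There are ten of each kind, giving $3\binom{10}2=135$ comparisons. The $v_i$ are distinct. The lines involving $w_i$ alone, namely $w_i$, $v_i\circ w_i$ and $v_{i+1}\circ w_i$, have different kinds, and only one line involves both $w_{i-1}$ and $w_i$. In each remaining comparison, therefore, some $w_j$ occurs in just one of the two lines. Once the other five choices are fixed, at most one value of $w_j$ makes these lines equal. So (c) fails with probability at most $135/h\le135n/h^2$.
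\end{enumerate}
By hypothesis these probabilities sum to less than $1$. Fix a choice satisfying (a)--(c).

Let $S$ be the set of neighbors of $p,q_1,\dots,q_6$, so that $|S|\le21$ and $S\cap P=\emptyset$. By (c), a triple of $S$ shares at most one line with each of $t_0,\dots,t_6$, and so is a neighbor of none of them. Also, no two of $t_0,\dots,t_6$ share a line, so no two share a neighbor. We can therefore use (a) for $i=0,\dots,6$ in turn to choose $T_i\subseteq K$, of size at most $10$, that yields $t_i$ and avoids
\[
X_i=S\ \cup\ \bigcup_{j<i}T_j\ \cup\ \bigcup_{j>i}\{\text{neighbors of }t_j\}.
\]
Indeed, $|X_i|\le21+6\cdot10=81$, and $X_i$ contains no neighbor of $t_i$ because the earlier sets $T_j$ were chosen to avoid those neighbors.

Make the seven disjoint trades on $T_0,\dots,T_6$. The new square contains $S$ and $t_0,\dots,t_6$. For $1\le i\le6$, the triple $t_i$ and the neighbors of $q_i$ now form a $2\times2$ subsquare, each of whose triples contains a line of $t_i$. By (c), these six subsquares are disjoint from one another and contain neither $t_0$ nor a neighbor of $p$. Switch all six to obtain $q_1,\dots,q_6$, and then apply \eqref{second} to obtain $p$.

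All of these trades involve only pairs covered by $T=S\cup T_0\cup\dots\cup T_6$, so $T$ yields $p$. Finally, $T\subseteq L\setminus P$ and $|T|\le21+70=91$.
\end{proof}

It remains to iterate this lemma.

\begin{thm}\label{main}
Let $0\le\epsilon<\frac12$. Every $\epsilon$-dense partial latin square $P$ of order $n$ with at most $\frac{(1-2\epsilon)^2}{9800}\,n^2$ filled cells has a completion.
\end{thm}

\begin{proof}
Put $N=|P|$. If $N\le n/2$, then $P$ lies in an $N\times N$ subarray. Fill the blank cells of this subarray one at a time, which is possible because at most $2N-2<n$ symbols are ever forbidden. Ryser's theorem then gives a completion.

So assume $n<2N$. As $N\le n^2/9800$, this forces $n>4900$. Consider latin squares $L$ of order $n$ together with sets $K\subseteq(L\cap D)\setminus P$ such that
\begin{equation}\label{invariant}
|L\setminus K|\le3n+91\,|L\cap P|.
\end{equation}
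By Lemma \ref{start}(3), one example is $L=L_0$ with $K=(L_0\cap D)\setminus P$. Choose an example with $|L\cap P|$ as large as possible. Then $B=|L\setminus K|\le97N$, so
\[
98B+6N+135n\le(9506+6+270)N<9800N\le(1-2\epsilon)^2n^2.
\]
Suppose that some $p\in P$ is not in $L$. Lemma \ref{insert} gives a set $T\subseteq L\setminus P$ with $|T|\le91$ and a latin square $L'$ containing $p$ and $L\setminus T$. Then $|L'\cap P|>|L\cap P|$, and $L'$ together with $K\setminus T$ still satisfies \eqref{invariant}. This contradicts our choice, so $P\subseteq L$.
\end{proof}

\begin{cor}
Theorem \ref{bartlett} holds for every $n$.
\end{cor}

\begin{cor}
Every $10^{-4}$-dense partial latin square, of any order, has a completion.
\end{cor}

\begin{proof}
For the first corollary, $\frac{(1-12\epsilon)^2}{10409}\le\frac{(1-2\epsilon)^2}{9800}$ whenever $0\le\epsilon<\frac1{12}$. For the second, an $\epsilon$-dense square has at most $\epsilon n^2$ filled cells, and $\epsilon\le\frac{(1-2\epsilon)^2}{9800}$ when $\epsilon=10^{-4}$.
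\end{proof}

The range $\epsilon<\frac12$ in Theorem \ref{main} cannot be enlarged, as our opening example generalizes to every even $n$. Leave the top left cell blank, put half of the symbols elsewhere in the first row, and put the other half elsewhere in the first column. The result is $\frac12$-dense, has only $n$ filled cells, and has no completion. Thus no $\delta>0$ suffices when $\epsilon=\frac12$.

\end{document}
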